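\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\nr}{n_{\mathrm r}}
\newcommand{\nt}{n_{\mathrm t}}
\newcommand{\snr}{\mathsf{snr}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{{\mathsf T}}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\KL}{KL}

\title{Non-Coherent Capacity of 1-Bit MIMO\\ Fading Channels to Within a Bounded Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the non-coherent block fading channel with $\nt$ transmit antennas, $\nr$ receive antennas, coherence time $T$, and a 1-bit quantizer at each output. We give a closed-form expression that approximates its capacity for every $\nr$ and every signal-to-noise ratio (SNR). The gap per degree of freedom depends only on an upper bound on $T/\nt$, and is a universal constant when $\nt\ge T$. In particular, the SNR gain is bounded for every $T$. This closes the unbounded gap left open by Yang and Combes, without their assumptions that $\nr\to\infty$ and $\nt\ge T$. In their asymptotic regime, we also show that the capacity differs from an explicit low SNR formula by a term of exact order $T(\snr/(1+\snr))^2$, uniformly in $T$ and in the SNR.
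\end{abstract}

\section{Introduction}

A receiver with 1-bit converters keeps only the sign of each sample, and the capacity of the resulting MIMO channel is understood mainly in limiting regimes. The high SNR regime with a known channel was studied in~\cite{MH}, and the low SNR regime in~\cite{MNS}. When the channel is unknown, the unquantized block fading model is classical~\cite{MHo,ZT}. Its quantized version is harder, because the output probabilities are Gaussian orthant probabilities.

The closest work is that of Yang and Combes~\cite{YC}. Using the Bayesian asymptotics of Clarke and Barron~\cite{CB}, they proved the following result, in which $\gamma:=\snr/(1+\snr)$. The other symbols are defined in Section~\ref{sec:model}.

\setcounter{proposition}{-1}
\begin{proposition}[{Yang and Combes~\cite[Th.~2]{YC}}]\label{prop:YC}
Fix $\nt\ge T\ge2$ and $\snr>0$. As $\nr\to\infty$, the non-coherent capacity is
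\begin{equation}
C=\frac{T-1}{4}\ln\frac{\nr}{2\pi e}+\frac1T\ln\alpha_{\snr,T}+o(1),\qquad
\alpha_{\snr,T}:=\int_{\gamma\Q}\sqrt{\det \mathbf J(q)}\,\dd q .
\end{equation}
\end{proposition}

They evaluated $\alpha_{\snr,T}$ for $T\le3$, and for fixed $T$ as $\snr\to0$. For general $T$, their upper bound reveals the channel to the receiver, and it exceeds their lower bound by about $\frac{T-1}{8}\ln\snr$ at high SNR. They left open both this gap and the case $\nt<T$. Their later work~\cite{YC2} treats other channels and average power constraints, again as $\nr\to\infty$. Our contributions are as follows.

First, we prove a non-asymptotic characterization (Theorem~\ref{thm:main}). With $m:=\min\{\nt,T\}$, it reads
\begin{equation}\label{eq:d}
C=\frac{d}{2T}\ln\Big(1+\frac{\gamma^2\nr}{T}\Big)+O(T),\qquad
d:=\min\Big\{\binom T2,\ mT-\binom m2\Big\},
\end{equation}
where the implied constant depends only on an upper bound on $T/\nt$. The main difficulty is the converse at high SNR, where the covariance of the unquantized output can be nearly singular. We replace the genie of~\cite{YC} by one that reveals a noisy copy of this covariance. The noise is adapted to the sparse near-dependencies among the columns of the input.

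Next, we return to the regime of Proposition~\ref{prop:YC}. We determine $\frac1T\ln\alpha_{\snr,T}$ up to a term whose order is exactly $\gamma^2T$ (Theorem~\ref{thm:asym}).

Section~\ref{sec:model} sets up the model, Section~\ref{sec:any} proves Theorem~\ref{thm:main}, and Section~\ref{sec:asym} proves Theorem~\ref{thm:asym}. Section~\ref{sec:disc} discusses what remains open. Two lemmas are proved in the appendix.

\subsubsection*{Notations}
Information is measured in nats, and $\KL$ is relative entropy. We write $[T]:=\{1,\dots,T\}$. The norm $\|\cdot\|$ is the Euclidean or operator norm, and $\|\cdot\|_{\mathrm F}$ is the Frobenius norm. For $S\subseteq[T]$, $A_S$ is the principal submatrix of $A$, and $A_S^{-1}$ is its inverse padded with zeros. A matrix is trapezoidal if its entries below the diagonal vanish. Constants in $O(\cdot)$ depend only on the parameter $\kappa$ of Theorem~\ref{thm:main}.

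\section{Problem formulation}\label{sec:model}

\subsection{Channel model}

We use the real model of~\cite{YC}. In each block of $T\ge2$ symbols, the receiver observes
\[
Y=\sign(HX+Z)\in\{-1,1\}^{\nr\times T}.
\]
The entries of $H$ and $Z$ are i.i.d.\ $\mathcal N(0,1)$ and are redrawn in every block. Neither terminal knows $H$. The columns of $X\in\R^{\nt\times T}$ have squared norm at most $\snr$. The capacity is $C=\frac1T\sup I(X;Y)$. Since the output alphabet is finite, finitely supported inputs suffice.

\subsection{Non-coherent communication}

Let $f_\Sigma$ be the distribution of $\sign(w)$ for $w\sim\mathcal N(0,\Sigma)$. Given $X$, the rows of $Y$ are i.i.d.\ with law $f_\Sigma$, where $\Sigma=I+X^\T X$. By a QR decomposition, we may take $X$ to be an $m\times T$ trapezoidal matrix. Such a matrix has
\[
d_m:=mT-\binom m2\ge \frac{mT}2
\]
free entries. The law $f_\Sigma$ does not change when $\Sigma$ is multiplied on both sides by a positive diagonal matrix.

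For $q\in\R^{\binom T2}$, let $\Sigma(q)$ have unit diagonal and off-diagonal entries $q$. Let $\mathbf J(q)$ be the Fisher information matrix of $f_{\Sigma(q)}$, and let $\Q:=\{q:\Sigma(q)\succeq0\}$. We use three known facts.
\begin{itemize}
\item The correlation vector of every admissible input lies in $\gamma\Q$~\cite[Lem.~3]{YC}.
\item $\ln\Vol(\Q)=-\frac12\binom T2\ln T+O(T^2)$~\cite[Lem.~4]{YC}.
\item If $q$ is uniform on $\Q$, then $\Sigma(q)$ is distributed as the Gram matrix of $T$ independent uniform unit vectors in $\R^{T+1}$~\cite[Th.~5.1.3]{Mui}. In particular, $\E q_{ij}^2=1/(T+1)$.
\end{itemize}

Our upper bounds start from a standard inequality. If $\hat\Sigma$ is conditionally independent of $Y$ given $X$, then
\begin{equation}\label{eq:genie}
I(X;Y)\le I(X;\hat\Sigma)+I(X;Y\mid\hat\Sigma)\le I(X;\hat\Sigma)+\nr\,\E\KL(f_\Sigma\|f_{\hat\Sigma}).
\end{equation}
We also use the covering bound (see, e.g., \cite{YB}). If every conditional output law of a channel is within relative entropy $t$ of one of $L$ fixed laws, then the mutual information is at most $\ln L+t$.

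\section{Non-coherent communication: Arbitrary $\nr$, $\nt$ and SNR}\label{sec:any}

\subsection{Channel capacity}

\begin{theorem}\label{thm:main}
For every $\kappa\ge1$ there is a constant $c_\kappa$ such that, for all $T\ge2$, $\nt\ge T/\kappa$, $\nr\ge1$ and $\snr>0$,
\begin{equation}
\Big|\,C-\frac{d}{2T}\ln\Big(1+\frac{\gamma^2\nr}{T}\Big)\Big|\le c_\kappa T,
\end{equation}
with $d$ as in~\eqref{eq:d}. In particular, for $\nt\ge T$, the capacity is within $c_1T$ of $\frac{T-1}4\ln(1+\gamma^2\nr/T)$.
\end{theorem}

Every $\nt$ is covered by a suitable $\kappa$. Since $d/T\ge T/(4\kappa)$, the gap is bounded per degree of freedom.

\begin{proof}
The lower bound follows from Proposition~\ref{prop:LB} and $C\ge0$. For $\snr\le1$, the upper bound is Proposition~\ref{prop:low}. For $\snr>1$ we have $\gamma>1/2$. We then use Proposition~\ref{prop:high} if $\nr\ge T$, and $C\le\nr\ln2$ if $\nr<T$.
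\end{proof}

\subsection{Lower bound}

We use the receiver of~\cite[Sec.~V-A]{YC} with an input of rank $m$. The number $d$ is the dimension of the set of correlation matrices in factor analysis with $m$ factors. It was computed by Drton, Sturmfels and Sullivant~\cite[Th.~2]{DSS}, and our choice of coordinates follows their proof.

\begin{proposition}\label{prop:LB}
We have $TC\ge\frac d2\ln(\gamma^2\nr/T)-O(T^2)$.
\end{proposition}

\begin{proof}
Let $U=[u_1\cdots u_T]$ be $m\times T$ trapezoidal with independent entries. Take $U_{ii}$ uniform on $[\frac14,\frac12]$ and $U_{ij}$ uniform on $[0,\frac1{2\sqrt m}]$ for $i<j$. Then $\|u_i\|\le1$. The input with columns $\sqrt\gamma\,u_i/\sqrt{1-\gamma\|u_i\|^2}$ is admissible, and its correlations are $q_{ij}=\gamma g_{ij}$, where $g_{ij}:=u_i^\T u_j$.

Let $p:=\min\{m,\binom{T-m}2\}$, and choose $p$ distinct pairs $s_j<t_j$ in $\{m+1,\dots,T\}$. Let $\mathcal P$ consist of these pairs and all pairs $i<j$ with $i\le m$. Then $|\mathcal P|=d$. Consider the quadratic map
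\[
U\mapsto\big(g_{\mathcal P},(g_{ii})_{p<i\le m}\big)
\]
from $\R^{d_m}$ to itself. We compute its Jacobian in two stages.

The map $U\mapsto(g_{ij})_{i\le m,\,j\ge i}$ is triangular, with Jacobian $2^m\prod_iU_{ii}^{T-i+1}\ge4^{-d_m}$. Next, let $U_1:=[u_1\cdots u_m]$ and $\beta_s:=U_1^{-1}u_s$. For $s,t>m$, we have $g_{st}=b_s^\T(U_1^\T U_1)^{-1}b_t$ with $b_s=(g_{is})_{i\le m}$. Hence $\partial g_{st}/\partial g_{ii}=-\beta_{s,i}\beta_{t,i}$. Replacing $g_{11},\dots,g_{pp}$ by the $g_{s_jt_j}$ therefore multiplies the Jacobian by $\pm P$, where
\[
P:=\det[\beta_{s_j,i}\beta_{t_j,i}]_{i,j\le p}.
\]

The polynomial $P$ has integer coefficients and degree $2p$, and it is affine in each variable. It is nonzero because the pairs are distinct. Given $U_1$, the other vectors $\beta_{s'}$, and $(\beta_{s,l})_{l>i}$, the variable $\beta_{s,i}$ is uniform on an interval of length at least $1/\sqrt m$. For such a variable,
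\[
\E\ln|a\beta_{s,i}+b|\ge\ln|a|-\ln(2e\sqrt m).
\]
Eliminating the variables in order of increasing $i$ gives $\E\ln|P|\ge-2p\ln(2e\sqrt m)$.

By B\'ezout's theorem, every point has at most $2^{d_m}$ preimages at which the Jacobian is nonzero. Since $g_{ii}\in[0,1]$, the differential entropies satisfy
\[
h(g_{\mathcal P})\ge h\big(g_{\mathcal P},(g_{ii})_{p<i\le m}\big)\ge h(U)-O(T^2)\ge-\tfrac d2\ln T-O(T^2).
\]
Finally, columns $i$ and $j$ of $Y$ disagree in each row with probability $\frac1\pi\arccos q_{ij}$. Inverting the empirical frequency gives an estimate of $q_{ij}$ with mean squared error at most $\pi^2/\nr$. Thus
\[
I(X;Y)\ge h(g_{\mathcal P})+d\ln\gamma-\tfrac d2\ln(2\pi^3e/\nr).\qedhere
\]
\end{proof}

\subsection{Upper bound at low SNR}

\begin{proposition}\label{prop:low}
If $\snr\le1$, then $TC\le\frac d2\ln(1+\gamma^2\nr/T)+O(T^2)$.
\end{proposition}

\begin{proof}
Put $\delta^{-2}:=1+\gamma^2\nr/T$. For $\Sigma,\hat\Sigma\succeq\frac12I$, data processing and the symmetrized Gaussian relative entropy give
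\[
\KL(f_\Sigma\|f_{\hat\Sigma})\le2\|\Sigma-\hat\Sigma\|_{\mathrm F}^2.
\]
We prove the bound with each of the two terms that define $d$.

First, add independent $\mathcal N(0,\snr\,\delta^2/T)$ noise to the $d_m$ free entries of $X$. Call the result $\hat X$, and let $\hat\Sigma:=I+\hat X^\T\hat X$. The Gaussian channel capacity gives $I(X;\hat X)\le d_m\ln(1/\delta)+O(T^2)$. Moreover, $\E\|\hat\Sigma-\Sigma\|_{\mathrm F}^2=O(\gamma^2\delta^2T)$. Since $\nr\gamma^2\delta^2\le T$, inequality~\eqref{eq:genie} gives the bound with $d_m$.

Second, by Markov's inequality, $\mathcal B:=\{q\in\Q:\|q\|^2\le T\}$ has at least half the volume of $\Q$. Take a maximal family of disjoint sets $q'+\delta\mathcal B$ with $q'\in\Q$. They all lie in $(1+\delta)\Q$, so there are at most $2(1+1/\delta)^{\binom T2}$ of them. Every $q\in\Q$ is within distance $2\delta\sqrt T$ of some $q'$, and then
\[
\nr\KL(f_{\Sigma(\gamma q)}\|f_{\Sigma(\gamma q')})\le16T^2.
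\]
The covering bound gives the claim with $\binom T2$.
\end{proof}

\subsection{Upper bound at any SNR}

We measure the sensitivity of $f_\Sigma$ by the matrix
\begin{equation}
M(\Sigma):=\E\big(\Sigma+\diag(w_1^2,\dots,w_T^2)\big)^{-1},\qquad w\sim\mathcal N(0,\Sigma).
\end{equation}
The first lemma shows that it controls the effect of random perturbations of any size.

\begin{lemma}\label{lem:KL}
There is an absolute integer $N_0\ge24$ with the following property. Let $N=N_0T$ and $\Sigma,A\succ0$. Let $U\in\R^{N\times T}$ satisfy $U^\T U=\Sigma$, and let $B\in\R^{N\times T}$ have i.i.d.\ $\mathcal N(0,1)$ entries. Then
\begin{equation}\label{eq:wishart}
\hat\Sigma:=(U+BA^{1/2})^\T(U+BA^{1/2})
\end{equation}
satisfies $\E\KL(f_\Sigma\|f_{\hat\Sigma})\le2N_0^2\,T\tr(AM(\Sigma))$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:KL}.
\end{proof}

By rotation invariance, the law of $\hat\Sigma$ does not depend on the choice of $U$. The second lemma supplies a choice of $A$ that has a short description.

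\begin{lemma}\label{lem:sparse}
Let $1600\le m\le T\le\kappa m$ and $k:=\lfloor m/200\rfloor$. There are sets $\mathcal V_0,\mathcal V_1,\ldots\subset\R^T$ with $|\mathcal V_a|\le e^{O(T)}2^{ak}$ for which the following holds. For every $\Sigma\succ0$ with diagonal entries in $[\frac12,1]$, there are integers $a_l\ge0$ and vectors $r_l\in\mathcal V_{a_l}$, $l\in[2T]$, such that $G:=\sum_lr_lr_l^\T\succ0$ and
\begin{gather}
r_l^\T\Sigma r_l\le2^{-a_l/8},\qquad 4^{-a_l}\ge\lambda_{\min}(\Sigma),\qquad r_l^\T G^{-1}r_l\ge\tfrac13,\label{eq:sp1}\\
\max_i(G^{-1})_{ii}\le1,\qquad \tr(G^{-1}M(\Sigma))=O(T).\label{eq:sp2}
\end{gather}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:sparse}.
\end{proof}

We call $(a_l,r_l)_{l\in[2T]}$ the label of $\Sigma$. A large $a_l$ makes the label expensive to describe, but it also confines $\Sigma$ to a thin set. The proof below shows that the second effect dominates.

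\begin{proposition}\label{prop:high}
If $\nr\ge T$, then $TC\le\frac d2\ln(\nr/T)+O(T^2)$, even with no power constraint.
\end{proposition}

\begin{proof}[Proof for $m\ge1600$]
Put $\eps:=T/\nr\le1$.

\emph{1) Regularization.} Normalize each unquantized output to unit variance, and add independent $\mathcal N(0,\eps^4)$ noise before taking signs. Call the new output $Y'$. Each bit changes with probability at most $\eps^2/\pi$. The binary entropy of $t$ is at most $2\sqrt t$, so
\[
I(X;Y)\le I(X;Y')+H(Y|Y')\le I(X;Y')+2T^2 .
\]
The rows of $Y'$ have law $f_{\Sigma_0}$, where $\Sigma_0\succeq\frac12\eps^4I$ has unit diagonal.

Let $\nu:=\lceil\eps^{-1/2}\rceil$. Let $\Lambda$ be an independent diagonal matrix with i.i.d.\ entries uniform on $\{(\nu+j)/(2\nu):j\in[\nu]\}$. Set $\Sigma:=\Lambda^{1/2}\Sigma_0\Lambda^{1/2}$. Then $f_\Sigma=f_{\Sigma_0}$ and $\Sigma\succeq\frac14\eps^4I$. Also $\Sigma=V^\T V+\Psi$ with $V\in\R^{m\times T}$ and $\Psi\succeq0$ diagonal.

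\emph{2) The genie.} Take $G$ from Lemma~\ref{lem:sparse}, and reveal the matrix~\eqref{eq:wishart} with $A=G^{-1}/\nr$. By~\eqref{eq:genie}, Lemma~\ref{lem:KL} and~\eqref{eq:sp2},
\begin{equation}\label{eq:split}
I(X;Y')\le I(X,\Lambda;\hat\Sigma)-I(\Lambda;\hat\Sigma\mid X)+O(T^2).
\end{equation}
Since $\Sigma_{ii}=\Lambda_{ii}$ and $A_{ii}\le1/\nr$,
\[
\E(\hat\Sigma_{ii}-\Lambda_{ii})^2\le4/\nr+N(N+2)/\nr^2=O(\eps).
\]
Rounding $2\nu\hat\Sigma_{ii}$ therefore recovers the integer $2\nu\Lambda_{ii}$ up to an error with bounded second moment, hence bounded entropy. It follows that
\begin{equation}\label{eq:scale}
I(\Lambda;\hat\Sigma\mid X)\ge\tfrac T2\ln(1/\eps)-O(T).
\end{equation}

\emph{3) Covering the matrices with a given label.} Fix a label that occurs. Let $\tilde r_l:=G^{-1/2}r_l$, so that $\sum_l\tilde r_l\tilde r_l^\T=I$. Define
\[
W:=\sum_l2^{a_l/8}\tilde r_l\tilde r_l^\T=\Theta\diag(\omega_1,\dots,\omega_T)\Theta^\T,
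\]
with $\Theta$ orthogonal and $\omega_1\le\dots\le\omega_T$. By~\eqref{eq:sp1}, $2^{a_l}\le2/\eps^2$, so $1\le\omega_j\le2/\eps$. Applying Jensen's inequality to each eigenvector of $W$ and summing gives
\begin{equation}\label{eq:detW}
\ln\det W\ge\sum_l\|\tilde r_l\|^2\ln2^{a_l/8}\ge\frac{\ln2}{24}\sum_la_l .
\end{equation}

Rotate $V$ on the left so that $L:=VG^{1/2}\Theta$ is trapezoidal. Its $j$th column $L_j$ has $\min\{j,m\}$ free entries, and
\[
\sum_j\omega_j\|L_j\|^2\le\sum_l2^{a_l/8}r_l^\T\Sigma r_l\le2T .
\]
Thus $L$ lies in an ellipsoid in $\R^{d_m}$ whose semi-axes are all at least $\sqrt{T\eps}$. By comparing volumes, the number of balls of radius $\sqrt{T\eps}$ needed to cover it is at most
\begin{equation}\label{eq:cover}
3^{d_m}\prod_j\Big(\frac2{\eps\,\omega_j}\Big)^{\min\{j,m\}/2}\le e^{O(T^2)}\,\eps^{-d_m/2}\,2^{-\frac m{96}\sum_la_l}.
\end{equation}
Here we used~\eqref{eq:detW} and Chebyshev's sum inequality, which gives $\sum_j\min\{j,m\}\ln\omega_j\ge\frac m2\ln\det W$.

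The vector $(\sqrt{\Psi_{ii}G_{ii}})_{i\in[T]}$ has squared norm at most $\tr(\Sigma G)\le2T$. Its range is therefore covered by $(18/\eps)^{T/2}$ balls of the same radius.

Let $U$ be the stack of $V$, $\Psi^{1/2}$ and zero rows, so that $U^\T U=\Sigma$. The two coverings give a list of matrices $U'$, one of which satisfies $\|(U-U')G^{1/2}\|_{\mathrm F}^2\le2T\eps$. By data processing, the laws of~\eqref{eq:wishart} for $U$ and for $U'$ have relative entropy at most
\[
\tfrac{\nr}2\|(U-U')G^{1/2}\|_{\mathrm F}^2\le T^2.
\]

We may instead factor $\Sigma=V^\T V$ with $V\in\R^{T\times T}$ and no diagonal part. The same argument then applies, with $d_T=\binom T2+T$ in place of $d_m+T$ as the total dimension. We use whichever factorization has the smaller dimension, which is $d+T$.

\emph{4) Summing over labels.} Since $k\le m/200$, the combined size of all the lists is at most
\[
e^{O(T^2)}\eps^{-(d+T)/2}\Big(\sum_{a\ge0}|\mathcal V_a|\,2^{-ma/96}\Big)^{2T}=e^{O(T^2)}\eps^{-(d+T)/2}.
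\]
The covering bound yields $I(X,\Lambda;\hat\Sigma)\le\frac{d+T}2\ln(1/\eps)+O(T^2)$. Combining this with~\eqref{eq:split} and~\eqref{eq:scale} proves the claim.
\end{proof}

\begin{proof}[Proof for $m<1600$]
Here $T<1600\kappa$, so it suffices to treat each pair $(m,T)$ separately. We use two published results.
\begin{itemize}
\item The volume of the fibers of a bounded semialgebraic family is a function definable in the o-minimal structure $\R_{\mathrm{an},\exp}$~\cite{CLR}.
\item A bounded definable set of dimension at most $d$ is covered by finitely many Lipschitz images of $(0,1)^d$~\cite[Th.~2.3]{PW}.
\end{itemize}
The probability $f_\Sigma(y)$ is the fraction of the unit ball on which $\sign(\Sigma^{1/2}x)=y$. Hence the set of vectors $\sqrt{f_{I+X^\T X}}\in\R^{2^T}$, over all $X$, is bounded and definable. It is parameterized both by trapezoidal matrices and by correlation vectors, so its dimension is at most $d$. It therefore has a net of radius $\delta:=\nr^{-1/2}$ and size $O(\nr^{d/2})$.

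Suppose that $\|\sqrt f-\sqrt{f'}\|\le\delta$, and put $g:=f'+\delta^2$. Then $|f(y)-g(y)|\le\delta\sqrt{8g(y)}$ for all $y$. The normalized version $\bar g$ of $g$ satisfies
\[
\KL(f\|\bar g)\le\ln(1+2^T\delta^2)+\sum_y\frac{(f(y)-g(y))^2}{g(y)}\le\frac{9\cdot2^T}{\nr}.
\]
The covering bound completes the proof.
\end{proof}

\section{Non-coherent communication: Large $\nr$ regime}\label{sec:asym}

In this section $\nt\ge T$, so that $d=\binom T2$.

\begin{theorem}\label{thm:asym}
There is an absolute constant $c$ such that, for all $\nt\ge T\ge2$ and $\snr>0$, as $\nr\to\infty$,
\begin{equation}
C=\frac{T-1}4\ln\frac{2\gamma^2\nr}{\pi^3e}+\frac1T\ln\Vol(\Q)+\frac{T-1}2\,\Delta_{\snr,T}+o(1),
\end{equation}
where $\Delta_{\snr,T}$ does not depend on $\nr$ and satisfies
\[
\frac{\gamma^2}{3\pi^2}\le\Delta_{\snr,T}\le c\,\gamma^2.
\]
For $\snr\le1$, one may take $c=150$.
\end{theorem}

\begin{proof}
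By Proposition~\ref{prop:YC}, the expansion holds with
\[
\Delta:=\frac1d\ln\E\big[(\pi/2)^d\sqrt{\det\mathbf J(q)}\big],\qquad q\text{ uniform on }\gamma\Q .
\]
Write $\Sigma:=\Sigma(q)=(1-\gamma)I+\gamma U^\T U$, where the columns of $U$ are independent uniform unit vectors in $\R^{T+1}$.

\emph{1) Lower bound.} For $y\sim f_\Sigma$, we have $\Gamma_{ij}:=\E y_iy_j=\frac2\pi\arcsin\Sigma_{ij}$. The Cram\'er--Rao inequality gives
\[
\det\mathbf J\ge(2/\pi)^{2d}\big/\det\mathrm{Cov}\big((y_iy_j)_{i<j}\big).
\]
Order the pairs by increasing $j$. The last determinant is the product of the successive errors of best affine prediction. Let $g_j:=(\Gamma_{lj})_{l<j}$, and predict $y_iy_j$ by $\frac12\sum_{l<j}\Gamma_{lj}y_iy_l$. Since $y_i^2=1$, the mean squared error is
\[
\rho_j:=1-\|g_j\|^2+\tfrac14g_j^\T\Gamma_{[j-1]}g_j .
\]
By Jensen's inequality and $-\ln\rho\ge1-\rho$, we get $d\Delta\ge\frac12\sum_j(j-1)\E(1-\rho_j)$.

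The kernel $\frac2\pi\arcsin(\gamma u^\T u')$ on the sphere is positive semidefinite, odd and rotation invariant, and its trace is at most $1$. Each nonzero eigenvalue thus has multiplicity at least $T+1$, and so is at most $1/(T+1)$. It follows that $\E\,\Gamma_{12}\Gamma_{23}\Gamma_{31}\le\E\Gamma_{12}^2/(T+1)$. Hence $\E g_j^\T\Gamma_{[j-1]}g_j\le2\E\|g_j\|^2$, and
\[
\E(1-\rho_j)\ge\frac{j-1}2\,\E\Gamma_{12}^2\ge\frac{2(j-1)\gamma^2}{\pi^2(T+1)}.
\]
Summing over $j$ gives $\Delta\ge\frac{(2T-1)\gamma^2}{3\pi^2(T+1)}\ge\frac{\gamma^2}{3\pi^2}$.

\emph{2) Upper bound for $\snr>1$.} Letting $\nr\to\infty$ in Theorem~\ref{thm:main} gives $\ln\alpha_{\snr,T}\le\frac d2\ln(\gamma^2/T)+O(T^2)$. With the estimate of $\Vol(\Q)$ in Section~\ref{sec:model}, this shows that $\Delta=O(1)=O(\gamma^2)$.

\emph{3) Upper bound for $\snr\le1$.} Let $K:=\Sigma^{-1}\preceq2I$, and fix $i<j$. Given the other coordinates of $w$, the pair $(w_i,w_j)$ has law $\mathcal N(\omega,V)$, where $V^{-1}=K_{\{i,j\}}$. Let $\phi$ be the density of $\mathcal N(0,V)$. Let $P_\omega(\mathcal O)$ be the $\mathcal N(\omega,V)$ probability of a quadrant $\mathcal O$.

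Plackett's identity~\cite{Pla} states that $y_iy_j\,\partial f_\Sigma(y)/\partial q_{ij}$ is the expectation of $\phi(\omega)$ on the event that the other signs agree with $y$. By the Cauchy--Schwarz inequality, the corresponding diagonal entry of $\mathbf J$ satisfies
\[
\mathbf J_{ij,ij}\le\E\sum_{\mathcal O}\frac{\phi(\omega)^2}{P_\omega(\mathcal O)}.
\]
Let $s:=V^{-1}\E[x\mid x\in\mathcal O]$ for $x\sim\mathcal N(0,V)$. Since $\mathcal O$ is a cone, $\E[x^\T V^{-1}x\mid x\in\mathcal O]=2$, and so $\|s\|^2\le4$. Jensen's inequality gives $P_\omega(\mathcal O)\ge P_0(\mathcal O)e^{s^\T\omega}\phi(\omega)/\phi(0)$. Using $\phi(\omega)\le\phi(0)$, we obtain
\[
\mathbf J_{ij,ij}\le e^{2\E\|\omega\|^2}\sum_{\mathcal O}\frac{\phi(0)^2}{P_0(\mathcal O)}.
\]
If $\varrho$ is the correlation coefficient of $V$, the sum equals
\[
\frac4{\pi^2}K_{ii}K_{jj}\,\frac{1-\varrho^2}{1-(\frac2\pi\arcsin\varrho)^2}\le\frac4{\pi^2}K_{ii}K_{jj}.
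\]
Also $\E\|\omega\|^2=2-\tr V\le K_{ii}+K_{jj}-2$. Hadamard's inequality now gives
\[
\ln\big[(\pi/2)^d\sqrt{\det\mathbf J}\big]\le\tfrac32(T-1)F,\qquad F:=\tr K-T .
\]

Since $\tr\Sigma=T$, we have $F=\tr(K(\Sigma-I)^2)$, and so $\E F\le2\gamma^2T$. The gradient of $F$ in $U$ is $-2\gamma UK^2$, whose squared norm is at most $64\gamma^2T$. On a product of unit spheres of dimension $T$, the logarithmic Sobolev inequality and Herbst's argument~\cite[Ch.~5]{Led} give
\[
\ln\E e^{\theta(F-\E F)}\le\frac{64\gamma^2T\,\theta^2}{2(T-1)}.
\]
Taking $\theta=\frac32(T-1)$ yields $d\Delta\le75\gamma^2T(T-1)=150\gamma^2d$.
\end{proof}

\begin{remark}
The low SNR formula in~\cite[Sec.~VI-B]{YC} is printed with $\gamma^2/(2\pi^3e)$ in place of $2\gamma^2/(\pi^3e)$. The computation that precedes it there gives the latter value, as does the exact formula for $T=2$.
\end{remark}

\section{Discussions}\label{sec:disc}

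\subsection{Power and transmit antennas}

Theorem~\ref{thm:main} shows that raising the SNR from $1$ to infinity gains only $O(T)$ nats per channel use, for every $\nr$. Since Proposition~\ref{prop:high} uses no power constraint, for $\snr\ge1$ the theorem also holds under an average power constraint. When $\nt\ge T$, the uniform signaling of~\cite{YC} is within $O(T)$ of capacity at every $\nr$ and SNR, by the non-asymptotic lower bound proved there. Finally, $d=\binom T2$ as soon as $\nt\ge T+1-\sqrt{2T}$, so further antennas also gain only $O(T)$.

\subsection{Open problems and extensions}

We have not obtained the exact value of $\alpha_{\snr,T}$ for $T>3$, or the limit of $\Delta_{\snr,T}$ as $T\to\infty$. Theorem~\ref{thm:asym} gives only the order of the latter. The constants $c_\kappa$ produced by our proof are very large, and the argument for $m<1600$ does not make them explicit. The gap per degree of freedom is not uniform as $T/\nt\to\infty$, and that regime needs a finer formula.

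\appendix

\subsection{Proof of Lemma~\ref{lem:KL}}\label{app:KL}

We construct a flow of the channel vector that preserves all output signs while the covariance diffuses. The matrix $\Sigma+D$ below is related to the Dikin ellipsoid of the cell that contains the channel vector; see~\cite{KN} for its use in sampling.

\subsubsection{The flow}
Let $U_t:=U+B_tA^{1/2}$ for $t\in[0,1]$, where $B_t$ is a standard $N\times T$ Brownian motion. Rank-deficient matrices have codimension at least two, so almost surely $\Sigma_t:=U_t^\T U_t\succ0$ for all $t$. We drop the index $t$ when convenient. For $\alpha,\alpha'\in\R^T$ and $\beta,\beta'\in\R^N$, the It\^o rule is
\begin{equation}\label{eq:ito}
(\alpha^\T\dd U^\T\beta)(\alpha'^\T\dd U^\T\beta')=(\alpha^\T A\alpha')(\beta^\T\beta')\,\dd t .
\end{equation}
For $h\in\R^N\setminus\{0\}$, set
\[
w:=U^\T h,\qquad D:=T\diag(w_i^2)/\|h\|^2,\qquad R:=(\Sigma+D)^{-1},
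\]
and consider the equation
\begin{equation}\label{eq:sde}
\dd h=-UR\,\dd U^\T h+URARw\,\dd t .
\end{equation}

Its coefficients are smooth and homogeneous of degree one in $h$. Stop the process when $U_t$ leaves a compact set of full-rank matrices. Then~\eqref{eq:sde} induces an equation on the unit sphere whose coefficients have bounded derivatives in $h$. It therefore generates a flow of diffeomorphisms~\cite[Ch.~4]{Kun}, and the local martingales below are martingales. Let $\Phi_t$ denote the flow on $\R^N\setminus\{0\}$.

By~\eqref{eq:ito}, $\dd U^\T\dd h=-ARw\,\dd t$. Since $I-\Sigma R=DR$,
\begin{equation}\label{eq:dw}
\dd w=DR\,(\dd U^\T h-ARw\,\dd t).
\end{equation}
Thus $\dd w_i/w_i$ has bounded coefficients, and $\sign(w)$ is constant in time.

Let $h_0$ be uniform on the unit sphere. Given the Brownian path, $\sign(U_t^\T h_t)$ has law $f_{\Sigma_0}$. If $h_t/\|h_t\|$ were uniform, this law would be $f_{\Sigma_t}$. The map induced by $\Phi_t$ on the sphere has Jacobian $\det\nabla\Phi_t(h_0)/\|h_t\|^N$. By data processing,
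\begin{equation}\label{eq:dpi}
\KL(f_{\Sigma_0}\|f_{\Sigma_t})\le\E_{h_0}\big[N\ln\|h_t\|-\ln\det\nabla\Phi_t(h_0)\big].
\end{equation}

By homogeneity, we may evaluate all drifts at $\|h\|=1$. Define
\[
F:=\tr(AR),\qquad F_2:=\tr((AR)^2),\qquad Q:=D^{1/2}RARD^{1/2}.
\]
The matrices $UR^{1/2}$ and $D^{1/2}R^{1/2}$ are contractions, and so $\|R^{1/2}w\|\le1$. Consequently,
\begin{equation}\label{eq:basic}
\tr Q\le F\le\sqrt{TF_2},\qquad\sum_iQ_{ii}^2\le F_2,\qquad\|D^{1/2}RARw\|\le\sqrt{F_2}\le F .
\end{equation}
The drift of $\|h\|^2$ is $2w^\T RARw+\tr(AR\Sigma R)\in[0,3F]$. Its quadratic variation rate is $4w^\T RARw\le4F$.

\subsubsection{The process $F$ is a supermartingale}
With $\Omega:=\Sigma+D$, It\^o's formula gives
\[
\dd F=-\tr(RAR\,\dd\Omega)+\tr(RAR\,\dd\Omega\,R\,\dd\Omega).
\]
The drift of $\Sigma$ is $NA$, which contributes $-NF_2$. Since $R\preceq D^{-1}$,
\[
\dd\Omega\,R\,\dd\Omega\preceq2\,\dd\Sigma\,R\,\dd\Sigma+2\,\dd D\,D^{-1}\dd D .
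\]
By~\eqref{eq:ito}, $\dd\Sigma\,R\,\dd\Sigma\preceq2(F\Sigma+TA)\,\dd t$. This term contributes at most $4(F^2+TF_2)\le8TF_2$.

By~\eqref{eq:dw} and~\eqref{eq:basic}, $\dd w_i/w_i$ has drift at most $\sqrt{TF_2}$ in absolute value and quadratic variation rate $TQ_{ii}$. Together with the bounds on $\|h\|^2$, this shows that the drift and the quadratic variation rate of $\dd D_{ii}/D_{ii}$ are both $O(\sqrt{TF_2}+TQ_{ii})$. The terms involving $D$ therefore contribute
\[
\sum_iQ_{ii}\,O\big(\sqrt{TF_2}+TQ_{ii}\big)=O(TF_2).
\]
All these constants are absolute. For $N_0$ large enough, the drift of $F$ is nonpositive.

\subsubsection{The drift of the Jacobian}
Let $\Gamma$ be the matrix with columns $g_j:=Ue_j/w_j-h$, so that $\nabla D_{jj}=2D_{jj}g_j$. The matrix
\[
E:=\Gamma^\T URD^{1/2}=\sqrt T\diag(\sign w)\,(I-D^{1/2}RD^{1/2})-\mathbf 1w^\T RD^{1/2}
\]
satisfies $\|E\|\le2\sqrt T$. The derivative in $h$ of the martingale term of~\eqref{eq:sde} is $V_1+V_2$, where
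\[
V_1=-UR\,\dd U^\T,\qquad V_2=2URD^{1/2}\diag(z)\Gamma^\T,\qquad z:=D^{1/2}R\,\dd U^\T h .
\]
Put $\theta:=\sum_jD_{jj}(Rw)_j\,g_j^\T URARe_j$. By~\eqref{eq:ito},
\begin{gather*}
\tr V_1^2=\tr(AR\Sigma R)\,\dd t,\qquad\tr V_1V_2=-2\theta\,\dd t,\\
\tr V_2^2=4\tr\big((E\diag z)^2\big)\le16T\|z\|^2\le16TF\,\dd t .
\end{gather*}
The divergence of the drift term of~\eqref{eq:sde} is
\[
\operatorname{div}(URARw)=\tr(AR\Sigma R)-2\sum_jE_{jj}(D^{1/2}RARw)_j-2\theta .
\]
The drift of $-\ln\det\nabla\Phi_t$ is $\frac12\tr((V_1+V_2)^2)/\dd t$ minus this divergence. The terms in $\theta$ cancel. By~\eqref{eq:basic}, what remains is at most $8TF+4TF$.

\subsubsection{Conclusion}
The bracket in~\eqref{eq:dpi} vanishes at $t=0$, and its drift is at most $(\frac32N+12T)F\le2NF$. Hence the expected relative entropy for the stopped process is at most $2N\,\E F|_{t=0}$. By Fatou's lemma, the same bound holds without stopping.

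Finally, let $\chi^2$ be an independent chi-squared variable with $N$ degrees of freedom. Then $\tilde w:=\chi U^\T h_0\sim\mathcal N(0,\Sigma)$, and at $t=0$ we have $D=N_0^{-1}\E_\chi\diag(\tilde w_i^2)$. Convexity of the matrix inverse gives
\[
\E R|_{t=0}\preceq\E\big(\Sigma+N_0^{-1}\diag(\tilde w_i^2)\big)^{-1}\preceq N_0M(\Sigma).
\]
Thus $\E F|_{t=0}\le N_0\tr(AM(\Sigma))$, which proves the lemma.\hfill$\square$

\subsection{Proof of Lemma~\ref{lem:sparse}}\label{app:sparse}

The first step is a truncated form of the identity for the expected inverse of a submatrix under determinantal sampling~\cite{MDK,SFS}. The last step is the exchange argument for D-optimal designs~\cite{MSTX}.

\subsubsection{Reduction to small submatrices}
Let $w\sim\mathcal N(0,\Sigma)$, $D:=\diag(w_i^2)$ and $L:=D^{-1/2}\Sigma D^{-1/2}$. Define
\[
\lambda:=2\det(I+L)^{1/k},\qquad\pi(S):=\frac{\lambda^{-|S|}\det L_S}{\det(I+L/\lambda)},\quad S\subseteq[T].
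\]
The weights $\pi(S)$ sum to one. Let $\ell=(\ell_i)$ be the eigenvalues of $L$, and let $s_j$ be the $j$th elementary symmetric polynomial. Differentiate $\sum_{|S|=j}\det L_S=s_j(\ell)$ with respect to $L$. This shows that $\sum_{|S|=j}\det(L_S)L_S^{-1}$ has the eigenvectors of $L$, with eigenvalues $s_{j-1}(\ell_{-i})$. Here $\ell_{-i}$ omits $\ell_i$.

The eigenvalues of $\sum_{|S|\le k}\pi(S)L_S^{-1}$ are therefore
\[
\frac1{\lambda+\ell_i}\cdot\frac{\sum_{j<k}\lambda^{-j}s_j(\ell_{-i})}{\sum_{j\ge0}\lambda^{-j}s_j(\ell_{-i})}.
\]
The second factor lies in $[\frac12,1]$, because its denominator is at least $1$ and the omitted terms total at most $\lambda^{-k}\det(I+L)=2^{-k}$. Since $(I+L)^{-1}\preceq\lambda(\lambda I+L)^{-1}$, we obtain
\begin{equation}\label{eq:dpp}
M(\Sigma)\preceq\sum_{|S|\le k}\beta_S\Sigma_S^{-1},\quad\beta_S:=\E[2\lambda\pi(S)],\qquad\text{and}\qquad\lambda\sum_{|S|\le k}\pi(S)\tr L_S^{-1}\le T .
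\end{equation}

Next we bound $\lambda$. A Gaussian variable $x$ with variance $\sigma^2$ and any mean satisfies $\E|x|^{-1/2}\le2\sigma^{-1/2}$. Conditioning successively on the coordinates in $S$ gives
\[
\E\prod_{i\in S}|w_i|^{-1/2}\le2^{|S|}(\det\Sigma_S)^{-1/4}.
\]
Hence $\E\det(I+L)^{1/4}\le\sum_S\E(\det L_S)^{1/4}\le3^T$. Since $k\ge8$, Jensen's inequality gives $\E\lambda^2\le4\cdot3^{8T/k}=O(1)$.

\subsubsection{Small eigenvalues have small weight}
For $0<\tau\le1$, let $n_S(\tau)$ be the number of eigenvalues of $\Sigma_S$ that are at most $\tau^2$. Let $n_w:=|\{i:w_i^2<\tau\}|$. In the span of the corresponding eigenvectors, consider the vectors $u$ that vanish wherever $w_i^2<\tau$. They form a subspace of dimension at least $n_S(\tau)-n_w$, on which $u^\T\Sigma u\le\tau\,u^\T Du$. By the min-max principle,
\[
n_S(\tau)\le n_w+\tau\tr L_S^{-1}.
\]
Now use~\eqref{eq:dpp}, the bound $\Pr(w_i^2<\tau)\le2\sqrt\tau$, and the Cauchy--Schwarz inequality:
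\begin{equation}\label{eq:small}
\sum_{|S|\le k}\beta_Sn_S(\tau)\le2\E[\lambda n_w]+2\tau T=O(T\tau^{1/4}).
\end{equation}

Expand each $\Sigma_S^{-1}$ in~\eqref{eq:dpp} as $\sum vv^\T$, where $v=u/\sqrt\sigma$ and $(\sigma,u)$ runs over its eigenvalues and unit eigenvectors. Assign to $v$ the level $a=0$ if $\sigma>\frac14$, and otherwise the level $a$ with $4^{-a-1}<\sigma\le4^{-a}$. Then
\[
v^\T\Sigma v=1,\qquad\|v\|\le2^{a+1},\qquad4^{-a}\ge\lambda_{\min}(\Sigma).
\]
The total weight of level $a$ is $O(T2^{-a/4})$. For $a\ge1$ this is~\eqref{eq:small}, and for $a=0$ the weight is at most $2k\,\E\lambda$.

\subsubsection{Discretization}
Let $\mathcal V_a$ consist of the vectors $2^{-a/16}\tilde v/b$, where $b\in[T]$ and $\tilde v\in k^{-1/2}\mathbb Z^T$ has at most $k$ nonzero entries and norm at most $2^{a+2}$. Add the standard basis vectors to $\mathcal V_0$. There are at most $2^T$ supports. On each support, comparing volumes bounds the number of lattice points by $e^{O(k)}2^{ak}$. Thus $|\mathcal V_a|\le e^{O(T)}2^{ak}$.

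Round the coordinates of a vector $v$ of level $a$ to adjacent points of $k^{-1/2}\mathbb Z$, independently and without bias. The result $\tilde v$ satisfies $\|\tilde v-v\|\le1$ and $\E\tilde v^\T\Sigma\tilde v\le2$. Let $b:=\lfloor(\tilde v^\T\Sigma\tilde v)^{1/2}\rfloor+1$. Then $b\le\sqrt k+2\le T$ and $\E b^2\le6$. The vector $r:=2^{-a/16}\tilde v/b$ belongs to $\mathcal V_a$, and
\[
r^\T\Sigma r\le2^{-a/8},\qquad vv^\T\preceq\E\tilde v\tilde v^\T=2^{a/8}\,\E[b^2rr^\T].
\]
Since $\sum_a2^{-a/4}2^{a/8}<\infty$, we conclude that
\begin{equation}\label{eq:rep}
M(\Sigma)\preceq\sum_{(a,r)\in\mathcal R}\mu_{a,r}\,rr^\T,\qquad\mu_{a,r}\ge0,\qquad\sum\mu_{a,r}=O(T).
\end{equation}
Here $\mathcal R$ is a finite set of pairs that satisfy the first two conditions in~\eqref{eq:sp1}. We add the pairs $(0,e_i)$ to $\mathcal R$; they satisfy these conditions too.

\subsubsection{Selection}
Choose $2T$ elements $(a_l,r_l)$ of $\mathcal R$, with repetitions allowed, to maximize $\det G$. Then $G\succ0$. Put $\psi(r):=r^\T G^{-1}r$. Replacing $r_l$ by another vector $r$ from $\mathcal R$ multiplies the determinant by
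\[
(1+\psi(r))(1-\psi(r_l))+(r^\T G^{-1}r_l)^2,
\]
which must be at most $1$.

The values $\psi(r_l)$ average to $\frac12$. Taking $l$ with $\psi(r_l)\le\frac12$ shows that $\psi(r)\le1$ for every $r$ in $\mathcal R$. Together with~\eqref{eq:rep}, this gives~\eqref{eq:sp2}. Taking $r$ with $\psi(r)\ge\frac12$ shows that $\psi(r_l)\ge\frac13$ for every $l$, which completes~\eqref{eq:sp1}.\hfill$\square$

\end{document}
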